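\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\MM{\mathcal{M}}
\def\tD{\widetilde{\Delta}}
\def\Lip{\operatorname{Lip}}

\begin{document}

\title[Smoothness of sections and entropy]
{Smoothness of sections and entropy:\\ a criterion for Sobolev type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider norms on $\R^n$ which measure the Sobolev, Slobodeckij or
H\"older smoothness of linear sections of a function in an arbitrary mixed
Lebesgue norm. We determine when a finite family of such norms controls a
given mixed norm with finite exponents. All orders of smoothness, all orders
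of integration and all limiting cases are included. A multiplicative
inequality of this kind holds if and only if it is invariant under dilations
and an associated linear inequality for Shannon entropy is true. Apart from
one family of exceptions, the same criterion governs estimates of smoothness.
It reduces to a finite list of explicit conditions if $n\le3$ or if the
exterior norms are unmixed. We show that for $n\ge4$ no finite list of linear
conditions can replace it.
\end{abstract}

\maketitle

\section{Introduction}

Gagliardo's proof \cite{Ga} of the inequality
\begin{equation}\label{GN}
\|f\|_{n/(n-1)}\le\prod_{k=1}^n\|D_kf\|_1^{1/n},
\end{equation}
which was also found by Nirenberg \cite{Nir}, has two steps. The supremum of
$f$ on each line parallel to an axis is estimated by the variation. These
suprema are then combined by an inequality between mixed norms with different
orders of integration. Fournier \cite{Four} sharpened the second step; for
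later work in this direction see \cite{AK}, \cite{CS}, \cite{Grey}.

Algervik \cite{Alg} and Kolyada \cite{Kol} passed from bounded sections to
smooth ones. Kolyada posed the general problem of deriving global continuity
properties of a function from the smoothness of its linear sections. He
proved that a function on $\R^2$ is equivalent to a bounded continuous one if
the $\Lip(1/p)$-norms of its sections belong to the Lorentz space $L^{p,1}$.

Here we study this problem in integral metrics. Suppose that finitely many
smoothness conditions are imposed on the sections of a function on $\R^n$. We
ask exactly which integrability and which smoothness follow from them.

A \emph{mixed norm} $X$ on $\R^n$ is given by exponents
$p_1,\dots,p_n\in(0,\infty]$ and an order of the variables. One takes the
$L^{p_k}$-norms with respect to $x_k$ successively in this order. The first
variable is called \emph{interior} and the others \emph{exterior}. We denote
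by $J_k$ the set of indices of the variables which come after $x_k$.

For a function $g$ on $\R$ and an integer $r\ge0$, put
$|g|_{r,p}=\|g^{(r)}\|_p$. If $r=l+\beta$, where $l\ge0$ is an integer and
$0<\beta<1$, put
$$
|g|_{r,p}=\left(\iint_{\R^2}
\left(\frac{|g^{(l)}(x+\tau)-g^{(l)}(x)|}{|\tau|^\beta}\right)^p
\frac{dx\,d\tau}{|\tau|}\right)^{1/p}.
$$
For $p=\infty$ this is the H\"older seminorm. We require $p\ge1$ if $r>0$.
Let $x_k$ be the interior variable of $X$. Replacing the norm in this
variable by $|\cdot|_{r,p_k}$, we obtain a \emph{sectional norm} $N(f)$ of
\emph{order} $r$ and \emph{direction} $k$. Examples are all mixed norms, the
norms $\|D_k^rf\|_p$, and the seminorms of the classes
$L^p_y[(\Lip\alpha)_x]$ from \cite{Alg}, \cite{Kol}.

Let $N_0,\dots,N_M$ be sectional norms. We write $X_j$, $p_{jk}$, $r_j$,
$k_j$ for the mixed norm, exponents, order and direction of $N_j$, and we set
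$\alpha_j=r_je_{k_j}\in\R^n$. Our subject is the inequality
\begin{equation}\label{main}
N_0(f)\le c\prod_{j=1}^MN_j(f)^{\theta_j},\qquad f\in C_0^\infty(\R^n),
\end{equation}
where $\theta_j>0$ and $\sum\theta_j=1$. Sums, products and minima over $j$
always run from $1$ to $M$. Dilations of the separate variables give the
necessary condition
\begin{equation}\label{S}
\frac1{p_{0k}}-\alpha_{0k}
=\sum_j\theta_j\Big(\frac1{p_{jk}}-\alpha_{jk}\Big),\qquad k=1,\dots,n.
\end{equation}

To state the second condition, put $[n]=\{1,\dots,n\}$ and
$\hat k=[n]\setminus\{k\}$. For a function $H$ on the subsets of $[n]$ with
$H(\emptyset)=0$, write $H(k|J)=H(J\cup\{k\})-H(J)$. To a mixed norm $X$ we
assign the linear form
$$
L_X(H)=\sum_{k=1}^n\frac1{p_k}H(k|J_k),
$$
and we abbreviate $L_j=L_{X_j}$. We call $H$ an \emph{entropy function} if
there is a random vector $(\xi_1,\dots,\xi_n)$ with finitely many values such
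that, for every $J$, $H(J)$ is the Shannon entropy of
$\xi_J=(\xi_k)_{k\in J}$. The second condition is
\begin{equation}\label{E}
L_0(H)\le\sum_j\theta_jL_j(H)\quad\text{for every entropy function }H.
\end{equation}
The orders of smoothness do not enter it.

Our main result, Theorem \ref{Main}, is the following. \emph{If $N_0$ is a
mixed norm with finite exponents and $N_1,\dots,N_M$ are arbitrary sectional
norms, then \eqref{main} holds if and only if \eqref{S} and \eqref{E} hold.}
The same is true when $N_0$ has positive order, provided that no norm on the
right uses the seminorm $\|g^{(r)}\|_1$, $r\ge1$, in the direction of $N_0$.
For example, in the case of \eqref{GN} condition \eqref{E} merely says that
$(n-1)/n\le1$. The criterion becomes false if either the proviso or the
finiteness of the exponents of $N_0$ is dropped. We do not classify these
remaining cases, and we do not consider Lorentz norms.

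Many instances of \eqref{main} are known. Anisotropic inequalities in mixed
norms with a common order of integration are proved in \cite{BIN} and, more
recently, in \cite{WMW}, \cite{Chen}. Brezis and Mironescu \cite{BM} settled
the isotropic problem with two factors. Different orders of integration
occur in the works on Gagliardo--Fournier spaces quoted above, for particular
families of norms. We know of no earlier necessary and sufficient condition
for general families.

For inequalities without derivatives the use of entropy is well established;
see Carlen and Cordero-Erausquin \cite{CC} and, for discrete mixed norms,
\cite{ANOS}. We also use Chan's theorem on balanced inequalities \cite{Chan}.
The new difficulty in \eqref{main} is that a function varies on many scales
in each variable, and by \eqref{S} there is no decay which would allow us to
sum over these scales. We treat the scale as a random variable and show that
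its entropy is paid for by the slack in the other estimates.

Section 2 contains this argument. In Section 3 we prove the criterion and
discuss its hypotheses. In Section 4 we characterize the embeddings of
intersections and make \eqref{E} explicit for unmixed exterior norms and for
$n\le3$. We also show that every balanced linear inequality for entropy is
equivalent to a Sobolev type inequality. Consequently, for $n\ge4$ the
admissible reciprocal exponents do not form a polyhedron.

\section{Entropy estimates}

We begin with three known facts. The letter $c$ denotes constants which
depend only on the dimension and on fixed numerical parameters.

For a linear form $\Lambda(H)=\sum_Jc_JH(J)$, put
$\lambda_k=\sum_{J\ni k}c_J$. The form is \emph{balanced} if all $\lambda_k$
vanish. Chan \cite{Chan} proved that $\Lambda$ is non-negative on entropy
functions if and only if all $\lambda_k\ge0$ and the balanced form
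$\Lambda(H)-\sum_k\lambda_kH(k|\hat k)$ is non-negative on entropy functions.
Apply this to $\Lambda=\sum\theta_jL_j-L_0$. We find that, under \eqref{S},
condition \eqref{E} is equivalent to the two conditions
\begin{equation}\label{lam}
\lambda:=\sum_j\theta_j\alpha_j-\alpha_0\in[0,\infty)^n,
\end{equation}
\begin{equation}\label{Eb}
L_0(H)+\sum_k\lambda_kH(k|\hat k)\le\sum_j\theta_jL_j(H)
\quad\text{for every entropy function }H.
\end{equation}

Rectangles will have sides parallel to the axes, and $3R$ is the concentric
triple of $R$. The strong maximal operator $\MM$ is bounded in every mixed
norm with exponents in $(1,\infty)$. This follows from Bagby's theorem
\cite{Bag}, applied in each variable.

Let a random point $\eta\in\R^n$ have a bounded density with compact support,
and let $\rho_J$ be the density of $\eta_J$. The differential entropies
$h_\eta(J)=-\E\log\rho_J(\eta_J)$ are finite. For every mixed norm $X$ and
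every bounded Borel function $G\ge0$,
\begin{equation}\label{Gibbs}
\E\log G(\eta)+L_X(h_\eta)\le\log\|G\|_X.
\end{equation}
Indeed, we may assume that $G$ has compact support. For a probability density
$\rho$ on $\R$, Jensen's inequality gives
$\int\rho\log g-p^{-1}\int\rho\log\rho\le\log\|g\|_p$. Apply this to the
conditional density of the interior coordinate of $\eta$, take expectations,
and repeat with the following variables.

Let now $R$ be a random rectangle with finitely many values. A random point
$\zeta$ is \emph{attached} to $R$ if, given $R$, it has a bounded density
$\kappa_R$ supported in $3R$. Its deviation from the uniform distribution is
measured by
$$
d(\zeta)=\E\log\big(|3R|\,\kappa_R(\zeta)\big)\ge0.
$$
In the next lemma it is essential that the constant does not depend on the
number or on the shapes of the rectangles.

\begin{lem}\label{Stab}
If $\zeta$ and $\eta$ are attached to $R$, then for every $J\subset[n]$
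$$
h_\eta(J)\le h_\zeta(J)+2d(\zeta)+c.
$$
\end{lem}

\begin{proof}
Let $g$ be the square root of the density of $\zeta_J$, so that $\|g\|_2=1$.
By Jensen's inequality for each fixed $R$, and then by \eqref{Gibbs} in
$\R^J$,
\begin{align*}
-\tfrac12h_\zeta(J)-d(\zeta)
&=\E\log\frac{g(\zeta_J)}{|3R|\kappa_R(\zeta)}
\le\E\log\Big(\frac1{|3R|}\int_{3R}g(x_J)\,dx\Big)\\
&\le\E\log\MM g(\eta_J)\le\log\|\MM g\|_2-\tfrac12h_\eta(J).
\end{align*}
It remains to use that $\|\MM g\|_2\le c$.
\end{proof}

Suppose that, given $R$, the point $\xi$ is uniformly distributed in $R$. Let
$\rho_J$ be the density of $\xi_J$. Denote by $\ell_X(x)$ the value of $L_X$
on the set function $J\mapsto-\log\rho_J(x_J)$; then
$\E\ell_X(\xi)=L_X(h_\xi)$. For $u>0$ put
$$
\langle G\rangle_R=\Big(\frac1{|3R|}\int_{3R}G^u\,dx\Big)^{1/u}.
$$
The following lemma serves as a substitute for the maximal theorem. It is
valid for all exponents, including infinite ones.

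\begin{lem}\label{Source}
Let $X$ be a mixed norm and $4u\sum_k1/p_k\le1$. Let $G\ge0$ be a bounded
Borel function with $\|G\|_X<\infty$ and $\langle G\rangle_R>0$ for all
values of $R$. Then
$$
\E\big(\log\langle G\rangle_R+\ell_X(\xi)-\log\|G\|_X\big)_+\le c.
$$
\end{lem}

\begin{proof}
Denote the expression in brackets by $U$. We may assume that the event
$\{U>0\}$ has a positive probability $e^{-b}$. Let $(R',\xi')$ have the law
of $(R,\xi)$ conditioned on this event. Denote the distributions of $R$ and
$R'$ by $\pi$ and $\pi'$. Given $R'=Q$, the density of $\xi'$ does not exceed
$e^b\pi_Q/(\pi'_Q|Q|)$. Since $\sum_Q\pi'_Q\log(\pi_Q/\pi'_Q)\le0$, we have
\begin{equation}\label{dxi}
d(\xi')\le b+n\log3.
\end{equation}
The density $\rho'_J$ of $\xi'_J$ does not exceed $e^b\rho_J$, and thus
$0\le\E\log(\rho'_J/\rho_J)(\xi'_J)\le b$. The sum of the moduli of the
coefficients of $L_X$ is at most $B=2\sum1/p_k$. Hence
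\begin{equation}\label{lxi}
\E\ell_X(\xi')\le L_X(h_{\xi'})+Bb.
\end{equation}

Given $R'$, let $\eta$ have a density proportional to $G^u\chi_{3R'}$. Then
$$
\E\log\langle G\rangle_{R'}=\E\log G(\eta)-d(\eta)/u.
$$
Both $\xi'$ and $\eta$ are attached to $R'$. Using Lemma \ref{Stab} in both
directions, we get
$$
L_X(h_{\xi'})\le L_X(h_\eta)+B\big(2d(\xi')+2d(\eta)+c\big).
$$
Together with \eqref{Gibbs}, \eqref{dxi} and \eqref{lxi}, this gives
$$
\E(U\,|\,U>0)\le(2B-1/u)\,d(\eta)+c(1+b)\le c(1+b).
$$
Therefore $\E U_+\le c(1+b)e^{-b}\le c$.
\end{proof}

We come to the principal estimate. Fix $K\subset[n]$, and let
$\delta=(\delta_k)_{k\in K}$ run over all families of integer powers of $2$.
Write $\delta^\alpha=\prod_{k\in K}\delta_k^{\alpha_k}$. Let
$(A_\delta G(x))^u$ be the mean value of $G^u$ over the box
$\{x+\sum_{k\in K}z_ke_k:|z_k|\le\delta_k\}$. If $K=\emptyset$, then there is
a single $\delta$, and $A_\delta G=G$.

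\begin{prop}\label{Core}
Let $X_0,\dots,X_M$ be mixed norms, with all $p_{0k}<\infty$. Let
$\alpha_0,\dots,\alpha_M$ be any vectors in the coordinate subspace $\R^K$.
Assume \eqref{S}, \eqref{lam}, \eqref{Eb}, and suppose that
\begin{equation}\label{span}
\text{the vectors }\ \alpha_j-\alpha_1\ (1\le j\le M)\ \text{ and }\
\lambda_ke_k\ (k\in K)\ \text{ span }\R^K.
\end{equation}
Fix $u>0$ such that $u<\min_kp_{0k}$ and $4u\sum_k1/p_{jk}\le1$ for $j\ge1$.
For bounded Borel functions $G_j\ge0$, put
\begin{equation}\label{F}
a_\delta(x)=\min_j\delta^{\alpha_j-\alpha_0}A_\delta G_j(x),\qquad
F=\Big(\sum_\delta a_\delta^u\Big)^{1/u}.
\end{equation}
If all the norms $\|G_j\|_{X_j}$ are finite, then
$\|F\|_{X_0}\le c\prod_j\|G_j\|_{X_j}^{\theta_j}$.
\end{prop}

\begin{proof}
Let $\varepsilon$ be a power of $2$. Consider dyadic rectangles $R$ with
arbitrary sides $\delta_k=\delta_k(R)$ for $k\in K$ and with the side
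$\varepsilon$ for $k\notin K$. Put
$$
a_R=\min_j\delta^{\alpha_j-\alpha_0}\langle G_j\rangle_R.
$$
Apply the Lebesgue differentiation theorem in the variables outside $K$. For
every $\delta$ and almost all $x$ it gives
$a_\delta(x)\le c\lim_{\varepsilon\to0}a_R$, where $x\in R$ and
$\delta(R)=\delta$. By Fatou's lemma we may therefore replace $F$ by a finite
sum
$$
F=\Big(\sum_Ra_R^u\chi_R\Big)^{1/u},\qquad a_R>0,
$$
provided that our constants depend neither on $\varepsilon$ nor on the family
of rectangles.

\emph{Step 1. The left-hand side.} Let $Y$ be the mixed norm with the same
order of variables as $X_0$ and with the exponents conjugate to $p_{0k}/u$.
These exponents lie in $(1,\infty)$, and $L_Y(H)=H([n])-uL_0(H)$. By duality,
there is a bounded $w\ge0$ such that
$$
\|w\|_Y\le1,\qquad\Sigma:=\int F^uw\,dx\ge\tfrac12\|F\|_{X_0}^u.
$$
Choose $R$ at random with the probabilities
$\pi_R=\Sigma^{-1}a_R^u\int_Rw$, and then choose $\xi$ uniformly in $R$. Put
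$h=h_\xi$. Computing the joint density of $(R,\xi)$ in two ways, we see that
$$
\E\log(|R|/\pi_R)=h([n])+\mathcal H,
$$
where $\mathcal H$ is the conditional Shannon entropy of $R$ given $\xi$.
Further, $\Sigma\le a_R^u(|R|/\pi_R)\MM w(\xi)$. By \eqref{Gibbs} and the
maximal theorem, $\E\log\MM w(\xi)\le c-L_Y(h)$. Consequently,
\begin{equation}\label{step1}
\log\|F\|_{X_0}\le\E\log a_R+L_0(h)+\mathcal H/u+c.
\end{equation}

\emph{Step 2. The slack.} Define the following functions of $(R,\xi)$:
\begin{align*}
V_j&=\log\|G_j\|_{X_j}-\ell_{X_j}(\xi)-\log a_R
+\log\delta^{\alpha_j-\alpha_0},\\
Z_k&=-\log\frac{\delta_k\,\rho_{[n]}(\xi)}{\rho_{\hat k}(\xi_{\hat k})}
\quad(k\in K),\qquad
W=\sum_j\theta_j|V_j|+\sum_{k\in K}\lambda_k|Z_k|.
\end{align*}
By the definition of $a_R$ and Lemma \ref{Source}, $\E(-V_j)_+\le c$. Given
$R$ and $\xi_{\hat k}$, the coordinate $\xi_k$ is uniformly distributed in an
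interval of length $\delta_k$. Hence $\E e^{-Z_k}\le1$, and so
$\E(-Z_k)_+\le1$. Thus we may omit the moduli in $\E W$ at the cost of an
additive constant. After that the terms with $\log\delta_k$ cancel, by the
definition of $\lambda$, and we obtain
$$
\E W\le\sum_j\theta_j\log\|G_j\|_{X_j}-\E\log a_R
-\sum_j\theta_jL_j(h)+\sum_k\lambda_kh(k|\hat k)+c.
$$
The density of $\xi$ is constant on the cubes of a grid of some mesh
$\varepsilon'$. Therefore $h(J)=H(J)+|J|\log\varepsilon'$, where $H$ is an
entropy function. By \eqref{S}, both sides of \eqref{Eb} take the same value
on the set function $|J|$. So \eqref{Eb} holds for $h$, and
\begin{equation}\label{step2}
\E W\le\sum_j\theta_j\log\|G_j\|_{X_j}-\E\log a_R-L_0(h)+c.
\end{equation}

\emph{Step 3. The entropy of the scale.} Fix a value $x$ of $\xi$. A
rectangle $R\ni x$ is determined by the vector
$\nu=(\log_2\delta_k)_{k\in K}\in\Z^K$. Up to terms which do not depend on
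$R$, we have
$$
V_j-V_1=(\alpha_j-\alpha_1)\cdot\nu\,\log2,\qquad
\lambda_kZ_k=-\lambda_k\nu_k\log2.
$$
By \eqref{span}, it follows that $W\ge|T\nu-b(x)|$ for some vector $b(x)$ and
an injective linear map $T$ depending only on the $\alpha_j$ and $\theta_j$.
Hence $\sum_{R\ni x}e^{-uW}\le c$, uniformly in $x$. Jensen's inequality for
the conditional distribution of $R$ now gives
\begin{equation}\label{step3}
\mathcal H\le u\,\E W+\E\log\sum_{R\ni\xi}e^{-uW}\le u\,\E W+c.
\end{equation}
Inequalities \eqref{step1}, \eqref{step2} and \eqref{step3} yield the
assertion.
\end{proof}

\section{The criterion}

We call a sectional norm \emph{exceptional} if its order is a positive
integer and its interior exponent equals $1$. We make two assumptions:
\begin{itemize}
\item[(A)] $p_{0k}<\infty$ for all $k$;
\item[(B)] if $r_0>0$, then none of $N_1,\dots,N_M$ is an exceptional norm of
direction $k_0$.
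\end{itemize}
In particular, for $r_0=0$ the norms $N_1,\dots,N_M$ are arbitrary.

\begin{teo}\label{Main}
Let $N_0,\dots,N_M$ be sectional norms on $\R^n$ satisfying {\rm(A)} and
{\rm(B)}. Let $\theta_j>0$ and $\sum\theta_j=1$. Then inequality \eqref{main}
holds with some constant $c$ if and only if conditions \eqref{S} and
\eqref{E} are satisfied.
\end{teo}

\begin{proof}
\emph{Necessity.} Fix a non-zero $\varphi\in C_0^\infty(0,1)$. For every
finite non-empty set $B\subset\Z$,
$$
\Big|\sum_{a\in B}\varphi(\cdot-a)\Big|_{r,p}\asymp(\#B)^{1/p}.
$$
This is clear for integer $r$. For $r=l+\beta$ the lower bound follows by
keeping $x$ and $x+\tau$ in the same interval $(a,a+1)$, and the upper bound
follows from $|g|_{r,p}\le c(\|g^{(l)}\|_p+\|g^{(l+1)}\|_p)$. For a finite
set $A\subset\Z^n$ and numbers $\delta_k>0$, let
\begin{equation}\label{test}
f(x)=\sum_{a\in A}\prod_{k=1}^n\varphi(x_k/\delta_k-a_k).
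\end{equation}
Then
$N_j(f)\asymp\|\chi_A\|_{X_j}\prod_k\delta_k^{1/p_{jk}-\alpha_{jk}}$, where
the norm of $\chi_A$ is taken with respect to the counting measures.

We choose $A$ by the method of types (cf.\ \cite{CY}). Let $H$ be the entropy
function of a random vector $\xi$ with rational probabilities, and let $s$ be
a multiple of their denominators. Let $A$ consist of all sequences of $s$
values of $\xi$ in which the frequency of each value equals its probability.
Such a sequence is an $n$-tuple of words of length $s$. Numbering the words,
we regard $A$ as a subset of $\Z^n$. The permutations of the $s$ places act
transitively on $A$ and on each projection $A_J$. Hence all fibres of the map
$A_{J\cup\{k\}}\to A_J$ have equal size, and
$$
\|\chi_A\|_X=\prod_k\big(\#A_{J_k\cup\{k\}}/\#A_{J_k}\big)^{1/p_k}.
$$
By Stirling's formula, $\log\#A_J=sH(J)+O(\log s)$. Take $\delta_k=e^{sv_k}$,
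where $v\in\R^n$. For the resulting functions $f_s$ and $0\le j\le M$ we get
\begin{equation}\label{T}
\lim_{s\to\infty}\frac{\log N_j(f_s)}s=T_j(H,v):=
L_j(H)+\sum_k\Big(\frac1{p_{jk}}-\alpha_{jk}\Big)v_k.
\end{equation}
Thus \eqref{main} implies $T_0\le\sum\theta_jT_j$. The choice $H=0$ gives
\eqref{S}. The choice $v=0$ gives \eqref{E} for rational probabilities, and
then in general by continuity.

\emph{Sufficiency.} We have \eqref{S}, \eqref{lam} and \eqref{Eb}. The proof
consists in reducing \eqref{main} to Proposition \ref{Core}.

\emph{Step 1. Two reductions.} Suppose that $N_j$, $j\ge1$, is exceptional
and has direction $k$. Since $|g|_{r-1,\infty}\le|g|_{r,1}$, it is enough to
prove \eqref{main} with the order of $N_j$ lowered by one and its interior
exponent changed to $\infty$. This change preserves \eqref{S}, and it
subtracts $\theta_jH(k|\hat k)$ from both sides of \eqref{Eb}. It also
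preserves \eqref{lam}, because $\alpha_{0k}=0$ by (B). So we assume that none
of $N_1,\dots,N_M$ is exceptional.

Let $K=\{k_j:j\ge1,\ r_j>0\}$. By \eqref{lam}, $\alpha_0\in\R^K$. If $k\in K$
and $\alpha_{0k}=0$, then $\lambda_k>0$. Hence \eqref{span} can fail only if
$r_0>0$, $\lambda_{k_0}=0$, and all the numbers $\alpha_{jk_0}$, $j\ge1$,
coincide. This means that $\alpha_j=\alpha_0$ for all $j$. In that case
$N_j(f)=\|\Phi\|_{X_j}$, $0\le j\le M$, for a single bounded function $\Phi$.
Namely, with $k=k_0$, we take $\Phi=|D_k^{r_0}f|$ for integer $r_0$ and
$$
\Phi=|\tau|^{-\beta}|D_k^lf(x+\tau e_k)-D_k^lf(x)|
$$
for $r_0=l+\beta$. Here we regard $(x_k,\tau)$ as one variable, using an
isomorphism of the measure spaces $(\R^2,dx_k\,d\tau/|\tau|)$ and $(\R,dx)$.
Then \eqref{main} follows from Proposition \ref{Core}, applied with the empty
set in place of $K$, zero vectors $\alpha_j$, and $G_j=\Phi$. From now on we
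assume \eqref{span}. We fix $u\le1$ as in Proposition \ref{Core} and an
integer $m>\max(r_0,\dots,r_M)$.

\emph{Step 2. Majorants} (cf.\ \cite{Haj}). For each $j\ge1$ there is a
bounded Borel function $G_j\ge0$ such that $\|G_j\|_{X_j}\le cN_j(f)$ and the
following holds. If the points $z_0,z_1,\dots$ lie in a segment $I$ of
direction $k_j$, and $\sum b_iP(z_i)=0$ for all polynomials $P$ of degree
less than $m$, then
\begin{equation}\label{Haj}
\Big|\sum_ib_if(z_i)\Big|\le|I|^{r_j}\sum_i|b_i|\,\sum_iG_j(z_i).
\end{equation}
We define $G_j$ on each line. Let $g$ be the section of $f$, let $r=r_j$, and
let $p$ be the interior exponent of $N_j$. If $r=0$, take $G_j=|g|$. If $r$
is a positive integer, then $p>1$. In this case take the uncentred maximal
function of $g^{(r)}$ and use Taylor's formula at $z_0$. If $r=l+\beta$, let
$G_j(z)$ be the norm of $|\tau|^{-\beta}(g^{(l)}(z+\tau)-g^{(l)}(z))$ in
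$L^p(d\tau/|\tau|)$. By H\"older's inequality,
$$
\frac1{|I|}\int_I|g^{(l)}(y)-g^{(l)}(z)|\,dy\le|I|^\beta G_j(z),
\qquad z\in I.
$$
To get \eqref{Haj}, subtract from $g$ its mean value over $I$ if $l=0$, and
its Taylor polynomial of degree $l$ at $z_0$ if $l\ge1$.

Define $a_\delta$ and $F$ by \eqref{F}. In view of Proposition \ref{Core}, it
remains to show that
\begin{equation}\label{goal}
N_0(f)\le c\|F\|_{X_0}.
\end{equation}

\emph{Step 3. Integer $r_0$.} We use the differences of Marcinkiewicz and
Zygmund \cite{MZ}. For a polynomial $P(z)=\sum c_iz^i$ and
$g\in C_0^\infty(\R)$, put $P[t]g(x)=\sum c_ig(x+2^it)$. Let
$$
P(z)=\prod_{i=0}^{m-1}(z-2^i),\qquad\tD_t=P[t].
$$
The operator $\tD_t$ annihilates polynomials of degree less than $m$. For an
integer $0\le b<m$, set
$$
P_b(z)=\frac{P(z)}{z-2^b},\qquad Q_{b,t}=\frac{b!}{P_b(2^b)}\,t^{-b}P_b[t].
$$
By Taylor's formula, $Q_{b,t}g(x)\to g^{(b)}(x)$ as $t\to0$. Also
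$Q_{b,t}g(x)\to0$ as $t\to\infty$, and
$Q_{b,t}-Q_{b,2t}=\gamma_bt^{-b}\tD_t$ with a constant $\gamma_b$. Hence for
every $t>0$
$$
g^{(b)}(x)=\gamma_b\sum_{\nu\in\Z}(2^\nu t)^{-b}\tD_{2^\nu t}g(x).
$$
We take moduli, raise to the power $u\le1$ and integrate over $1\le t\le2$.
This gives
\begin{equation}\label{MZ}
|g^{(b)}(x)|^u\le c\int_0^\infty t^{-bu}|\tD_tg(x)|^u\,\frac{dt}t.
\end{equation}

For $t=(t_k)_{k\in K}$, let $\tD(t)$ be the product of the operators
$\tD_{t_k}$ acting in the variables $x_k$. Applying \eqref{MZ} in each of
these variables, we obtain
$$
|D^{\alpha_0}f(x)|^u\le c\int t^{-u\alpha_0}|\tD(t)f(x)|^u
\prod_{k\in K}\frac{dt_k}{t_k}.
$$
Split the domain of integration into the boxes
$2^{-m-1}\delta_k<t_k\le2^{-m}\delta_k$. On such a box, \eqref{Haj} gives for
every $j\ge1$
\begin{equation}\label{box}
|\tD(t)f(x)|\le c\,\delta^{\alpha_j}\sum_{i\in\{0,\dots,m\}^K}
G_j\Big(x+\sum_{k\in K}2^{i_k}t_ke_k\Big).
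\end{equation}
Hence the integral over the box is at most
$c(\delta^{\alpha_j-\alpha_0}A_\delta G_j(x))^u$ for every $j\ge1$, that is,
at most $c\,a_\delta(x)^u$. Thus $|D^{\alpha_0}f|\le cF$, and \eqref{goal}
follows.

\emph{Step 4. Non-integer $r_0$.} Put $k=k_0$ and $q=p_{0k}\in[1,\infty)$.
Let $\Delta_\tau^m$ be the usual difference of order $m$. We use the standard
estimate (see \cite[\S5.2.3]{Tr})
\begin{equation}\label{Besov}
|g|_{r_0,q}^q\le c\int_0^\infty\tau^{-r_0q}\|\Delta_\tau^mg\|_q^q
\,\frac{d\tau}\tau.
\end{equation}
Apply $\Delta^m_\tau$ to the identity
$g=Q_{0,t}g+\gamma_0\sum_{\nu<0}\tD_{2^\nu t}g$. Integrating over
$\tau/2\le t\le\tau$, we get
$$
|\Delta_\tau^mg(x)|^u\le
c\int_{\tau/2}^\tau|\Delta_\tau^mQ_{0,t}g(x)|^u\frac{dt}t
+c\sum_{l=0}^m\int_0^\tau|\tD_tg(x+l\tau)|^u\frac{dt}t.
$$
The operator $\Delta_\tau^mQ_{0,t}$ also annihilates polynomials of degree
less than $m$. Its coefficients are fixed, and its nodes $x+l\tau+2^it$ lie
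within the distance $2^m\tau$ from $x$. We use the last inequality in the
variable $x_k$, and \eqref{MZ} with $b=0$ in the other variables from $K$.
Then we estimate the integrals as in Step 3, taking
$\delta_k\in[2^m\tau,2^{m+1}\tau)$ in the first one. With
$F_\nu^u=\sum_{\delta:\,\delta_k=2^\nu}a_\delta^u$, the result is
$$
|\Delta_\tau^mf(x)|^u\le c\sum_{l=0}^m\ \sum_{2^\nu\le2^{m+1}\tau}
2^{\nu r_0u}F_\nu(x+l\tau e_k)^u.
$$
Fix a line of direction $k$ and take the $L^q$-norms along it. Minkowski's
inequality in $L^{q/u}$ gives
$$
\big(\tau^{-r_0}\|\Delta_\tau^mf\|_q\big)^u
\le c\sum_{2^\nu\le2^{m+1}\tau}(2^\nu/\tau)^{r_0u}\|F_\nu\|_q^u.
$$
By \eqref{Besov} and Young's inequality for sequences, on this line we have
$$
|f|_{r_0,q}^q\le c\sum_\nu\|F_\nu\|_q^q\le c\|F\|_q^q.
$$
Taking the exterior norms, we obtain \eqref{goal}.
\end{proof}

Neither of the two assumptions can be omitted.

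\begin{prop}
Conditions \eqref{S} and \eqref{E} do not imply \eqref{main} if only one of
the assumptions {\rm(A)}, {\rm(B)} is made.
\end{prop}

\begin{proof}
Let $n=2$ and $1<p<\infty$. Let $N_1,N_2$ be the norms of order $1/p$ in the
two directions, with interior exponent $\infty$ and exterior exponent $p$.
The inequality $\|f\|_\infty\le c(N_1(f)N_2(f))^{1/2}$ satisfies \eqref{S},
\eqref{E} and (B). It fails for mollifications of the unbounded function in
\cite[Proposition 2.2]{Kol}. For $n=1$, the inequality
$|g|_{1/2,2}\le c\|g'\|_1$ satisfies \eqref{S}, \eqref{E} and (A). It fails
for mollifications of $\chi_{[0,1]}$.
\end{proof}

\begin{rem}
Let $r_0=0$. The proof of sufficiency then applies to any smooth $f$ which
tends to zero at infinity together with all its derivatives. If all exponents
are at least $1$, mollification does not increase $N_j$. In this case
\eqref{main} extends, by Fatou's lemma, to every $f\in L^s(\R^n)$,
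$1\le s<\infty$, with finite norms $N_1(f),\dots,N_M(f)$.
\end{rem}

\begin{rem}
The criterion also holds for the norms $N_j(f)=\|D^{\alpha_j}f\|_{X_j}$,
$0\le j\le M$, with arbitrary multi-indices, arbitrary orders of integration
and exponents in $(1,\infty)$. Here we assume \eqref{span}, where $K$ is the
union of the supports of $\alpha_1,\dots,\alpha_M$. Indeed, \eqref{T} is
unchanged. Let $G_j$ be obtained from $|D^{\alpha_j}f|$ by applying the
one-dimensional maximal operators in the variables with $\alpha_{jk}>0$. Then
$\|G_j\|_{X_j}\le cN_j(f)$ by Bagby's theorem, \eqref{box} follows from
Taylor's formula, and Step 3 applies.
\end{rem}

\section{Embeddings}

First we show that every embedding of an intersection comes from a single
multiplicative inequality.

\begin{teo}\label{Emb}
Let $N_0,\dots,N_M$ satisfy {\rm(A)} and {\rm(B)}. The inequality
\begin{equation}\label{add}
N_0(f)\le c\sum_jN_j(f),\qquad f\in C_0^\infty(\R^n),
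\end{equation}
holds if and only if \eqref{S} and \eqref{E} hold for some $\theta_j\ge0$
with $\sum\theta_j=1$.
\end{teo}

\begin{proof}
Sufficiency follows from Theorem \ref{Main}, applied to the norms with
$\theta_j>0$. Assume \eqref{add}. Let $\mathcal C\subset\R^M$ be the set of
all vectors $(T_j(H,v)-T_0(H,v))_{j=1}^M$ with $H$ and $v$ as in \eqref{T}.
By \eqref{T}, this set does not meet the open negative orthant. It is closed
under addition, since the entropy functions of independent vectors add. Thus
every rational convex combination of its points is a positive multiple of a
point of $\mathcal C$. It follows that the convex hull of $\mathcal C$ does
not meet the open orthant either. A separating hyperplane gives
$\theta_j\ge0$ with $\sum\theta_j=1$ and $T_0\le\sum\theta_jT_j$. As before,
this implies \eqref{S} and \eqref{E}.
\end{proof}

In two cases condition \eqref{E} can be written out. The first of them
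includes all sectional norms on the plane. Particular cases of the resulting
inequalities are known; see \cite{Alg}, \cite{BIN}, \cite{Four}.

\begin{teo}\label{Expl}
Assume \eqref{S}.

{\rm(a)} Let $n\ge2$, and let all exterior exponents of $N_j$ be equal to
$P_j$, $0\le j\le M$. Then \eqref{E} is equivalent to
$$
\alpha_{0k}\le\sum_j\theta_j\alpha_{jk}\quad(k=1,\dots,n),\qquad
\frac1{P_0}\le\sum_j\frac{\theta_j}{P_j}.
$$

{\rm(b)} Let $n=3$. Denote by $p_j(J)$ the exponent of that variable from $J$
which comes last in $X_j$. Let $s_j$ be the sum of the reciprocals of the two
exterior exponents of $X_j$. Then \eqref{E} is equivalent to the eight
inequalities
$$
\frac1{p_0(J)}\le\sum_j\frac{\theta_j}{p_j(J)}
\quad(\emptyset\ne J\subset[3]),\qquad s_0\le\sum_j\theta_js_j.
$$
\end{teo}

\begin{proof}
We measure entropy in bits. Let $H_J$ be the entropy function of the vector
whose coordinates in $J$ equal one and the same fair bit and whose other
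coordinates are constant. Then $L_j(H_J)=1/p_j(J)$. For $J=\{k\}$ condition
\eqref{E} becomes $\lambda_k\ge0$. Put
$$
\Lambda(H)=\sum_j\theta_jL_j(H)-L_0(H)-\sum_k\lambda_kH(k|\hat k).
$$
This form is balanced. We have to find when it is non-negative.

(a) The form $\Lambda$ involves only $H([n])$ and the $H(\hat k)$. Being
balanced, it equals $\mu\,(H([n])-\sum_kH(k|\hat k))$ for some $\mu$. The
expression in brackets is non-negative on entropy functions by the chain
rule. Evaluation at $H_{[n]}$ gives $\mu=\sum\theta_j/P_j-1/P_0$, and (a)
follows.

(b) For $\{i,l,k\}=[3]$, let $I_k$ be the conditional mutual information of
$\xi_i$ and $\xi_l$ given $\xi_k$. Their unconditional mutual information is
$I_k+I_0$, where $I_0=-\sum_J(-1)^{|J|}H(J)$. The forms $I_0,\dots,I_3$ are a
basis of the four-dimensional space of balanced forms. Writing
$\Lambda=bI_0+\sum a_kI_k$, we have $a_k=\Lambda(H_{\hat k})$ and
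$b=\Lambda(H_{[3]})$. Let $H^*$ be the entropy function of two independent
fair bits and their sum modulo $2$. Then $L_j(H^*)=s_j$ and
$\Lambda(H^*)=\sum a_k-b$. On these five entropy functions all the terms
$H(k|\hat k)$ vanish. Thus the eight inequalities are necessary, and they say
that
$$
\lambda_k\ge0,\qquad a_k\ge0,\qquad0\le b\le a_1+a_2+a_3.
$$
If they hold, write $b=\sum b_k$ with $0\le b_k\le a_k$. Then
$\Lambda=\sum(a_k-b_k)I_k+\sum b_k(I_k+I_0)$ is non-negative on entropy
functions.
\end{proof}

As an example, consider the limiting classes
$L^p[\Lip(1/p)]_{\operatorname{sym}}$ on the plane. For $p>1$ they contain
unbounded functions \cite{Kol}. We can now determine their fractional
smoothness.

\begin{cor}
Let $1\le p,q<\infty$ and $r\ge0$. The inequality
\begin{multline*}
\Big(\int_\R|f(\cdot,y)|_{r,q}^q\,dy\Big)^{1/q}\\
\le c\Big(\int_\R|f(\cdot,y)|_{1/p,\infty}^p\,dy\Big)^{1/p}
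+c\Big(\int_\R|f(x,\cdot)|_{1/p,\infty}^p\,dx\Big)^{1/p}
\end{multline*}
holds for all $f\in C_0^\infty(\R^2)$ if and only if $r=2/q$ and $q\ge3p$.
\end{cor}

\begin{proof}
We apply Theorems \ref{Emb} and \ref{Expl}(a). Condition \eqref{S} means that
$r=2/q$ and $\theta_1-\theta_2=p/q$. Condition \eqref{E} then becomes
$q\ge p$ and $2/q\le\theta_1/p=1/(2p)+1/(2q)$.
\end{proof}

Finally, we show that Theorem \ref{Expl}(b) has no analogue in higher
dimensions. Let $\sigma$ run over the $n!$ orders of the variables, and let
$t=(t_{\sigma k})$ with $|t_{\sigma k}|<1/4$. Denote by $N_\sigma$ the
sectional norm of smoothness order $1/4$ whose variables are ordered by
$\sigma$ and whose exponents are given by
$$
\frac1{p_{\sigma k}}=
\begin{cases}
1/2+t_{\sigma k}&\text{if $x_k$ is interior},\\
1/4+t_{\sigma k}&\text{if $x_k$ is exterior}.
\end{cases}
$$
Consider the inequality
\begin{equation}\label{univ}
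\|f\|_4\le c\prod_\sigma N_\sigma(f)^{1/n!},\qquad f\in C_0^\infty(\R^n).
\end{equation}

\begin{teo}\label{Univ}
Put $\Lambda_t(H)=\sum_{\sigma,k}t_{\sigma k}H(k|J_k^\sigma)$, where
$J_k^\sigma$ is the set $J_k$ for the order $\sigma$. Inequality \eqref{univ}
holds if and only if $\Lambda_t$ is balanced and non-negative on entropy
functions. Every linear form is a positive multiple of some $\Lambda_t$. If
$n\ge4$, then the set of those $t$ for which \eqref{univ} holds cannot be
described by finitely many linear inequalities.
\end{teo}

\begin{proof}
Condition \eqref{S} says that $\sum_\sigma t_{\sigma k}=0$ for all $k$, that
is, $\Lambda_t$ is balanced. Condition \eqref{lam} is automatic. Since
$\sum_kH(k|J_k^\sigma)=H([n])$, the difference between the right and left
sides of \eqref{Eb} equals $\Lambda_t(H)/n!$. So the first assertion follows
from Theorem \ref{Main}.

If the variables from $J$ come last in $\sigma$, then
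$H(J)=\sum_{k\in J}H(k|J_k^\sigma)$. Hence the linear map $t\mapsto\Lambda_t$
is onto, which gives the second assertion.

Let $\mathcal B$ be the closed convex cone of balanced forms which are
non-negative on entropy functions. If its preimage under this map were
polyhedral near the origin, then $\mathcal B$ would be polyhedral. By Chan's
theorem, the cone of all non-negative forms is generated by $\mathcal B$ and
the $n$ forms $H(k|\hat k)$, so it would be polyhedral too. Its dual cone is
the closure of the set of entropy functions. But Mat\'u\v s \cite{Mat} proved
that this closure is not polyhedral for $n\ge4$.
\end{proof}

\begin{rem}
The inequality of Zhang and Yeung \cite{ZY} for four random variables is
balanced and does not follow from the submodularity of entropy. By Theorem
\ref{Univ}, it gives a true Sobolev type inequality in $\R^4$ with explicit
rational exponents.

Further, the recent preprint \cite[Theorem 2]{Und} states that no algorithm
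decides whether a linear form with integer coefficients is non-negative on
entropy functions. Chan's theorem and Theorem \ref{Univ} reduce that question
effectively to \eqref{univ}. Granted the result of \cite{Und}, no algorithm
decides, from $n$ and rational exponents, whether \eqref{univ} is true.
Nothing else in this paper depends on \cite{Und}.
\end{rem}

\end{document}
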